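\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\tA}{\widetilde A}
\newcommand{\nt}[1]{\|#1\|_{\T}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Interpolation and stability of DTMP]{Interpolation, critical arcs and the
stability of the Dry Ten Martini Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

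\begin{document}

\begin{abstract}
Li, Xu and Zhou proved that, for an analytic Type I potential and any irrational
frequency, a spectral energy with positive Lyapunov exponent must bound an open
gap whenever its integrated density of states is a gap label. We give a short and
elementary proof of this theorem. It works directly with the Schr\"odinger cocycle,
treats all frequencies at once, and needs neither Aubry duality nor almost
reducibility.

Lagrange interpolation shows that, at acceleration one, the finite-scale stable and
unstable directions meet at most twice, counting multiplicity. The gap label rules
out two separate crossings. What remains is removed by a small rotation of constant
sign, and monotonicity in the energy then opens the gap.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gap labels and the robustness of the Dry Ten Martini Problem}

In the theory of the integer quantum Hall effect of Thouless, Kohmoto, Nightingale
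and den Nijs \cite{TKNN}, each spectral gap carries an integer, which is its Hall
conductance. One would like to know whether every admissible integer occurs, and
whether this survives a change of the model. The operators in question act on
$\ell^2(\Z)$ by
\[
(H_{v,\alpha,x}u)_n=u_{n+1}+u_{n-1}+v(x+n\alpha)u_n,
\]
with $\alpha\in\R\setminus\Q$, $x\in\T=\R/\Z$ and $v\in C^\omega(\T,\R)$. The
choice $v=2\lambda\cos2\pi x$ gives the almost Mathieu operator (AMO).

The spectrum $\Sigma_{v,\alpha}$ does not depend on $x$. The integrated density of
states (IDS) $N_{v,\alpha}$ is continuous and nondecreasing, and
$\Sigma_{v,\alpha}$ is the support of $dN_{v,\alpha}$ \cite{AS}. On each
\emph{gap}, that is, each component of $\R\setminus\Sigma_{v,\alpha}$, one has
$N_{v,\alpha}\equiv k\alpha \pmod\Z$ for an integer $k$, the \emph{label} of the
gap \cite{JM}. The Dry Ten Martini Problem (DTMP) asks whether every label occurs
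for the AMO. For $\lambda>1$ the answer is yes, and it is stable.

\begin{theorem}[\cite{LXZ}]\label{thm:amo}
Fix $\alpha\in\R\setminus\Q$, $\lambda>1$ and $f\in C^\omega(\T,\R)$. If
$|\delta|$ is small enough, then every $k\in\Z\setminus\{0\}$ labels an open gap
for the potential $2\lambda\cos2\pi x+\delta f(x)$.
\end{theorem}

\subsection{Earlier approaches to the DTMP}\mbox{}

\smallskip
\noindent\textbf{Periodic approximation.}
Choi, Elliott and Yui \cite{CEY} bounded the gaps of the AMO from below at rational
frequencies, which settles sufficiently Liouvillean $\alpha$. This was sharpened
by Avila and Jitomirskaya in their solution of the Ten Martini Problem \cite{AJ}.

\medskip
\noindent\textbf{Duality and almost reducibility.}
For Diophantine $\alpha$, Puig \cite{P} observed that a collapsed gap of a
reducible cocycle would give the Aubry dual a double eigenvalue; see also
\cite{AJ10}. Avila, You and Zhou \cite{AYZ} made this argument quantitative. With
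Avila's almost reducibility theorem \cite{Av10,Av23}, they solved the DTMP for all
irrational $\alpha$ and all noncritical couplings.

\medskip
\noindent\textbf{Type I operators.}
Let $L_y(E)$ be the Lyapunov exponent at the complex phase $x+iy$, and put
$L(E)=L_0(E)$. The function $y\mapsto L_y(E)$ is even and convex. Avila \cite{Av}
showed that it is piecewise affine and that the \emph{acceleration}
\[
\omega(E)=\lim_{y\to0^+}\frac{L_y(E)-L_0(E)}{2\pi y}
\]
is an integer. Ge, Jitomirskaya and You \cite{GJY,GJY2} call $E$ a \emph{Type I}
energy if the slope of $L_y(E)$ just after its first turning point in $y\ge0$ is
$2\pi$. They call $v$ a Type I potential if all its spectral energies are of
Type I. If $\omega(E)>0$, the first turning point is $y=0$. Hence
\begin{equation}\label{eq:typeI}
\omega(E)\le1\quad\text{at every Type I energy.}
\end{equation}
They proved Cantor spectrum for this class and conjectured that all its gaps are
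open \cite{GJY,You}. Li, Xu and Zhou \cite{LXZ} established the supercritical case
of the conjecture, and Ge \cite{Ge} and Li \cite{Li} the subcritical case. The
purpose of this paper is to give a new proof of the supercritical case.

\begin{theorem}[\cite{LXZ}]\label{thm:main}
Let $\alpha\in\R\setminus\Q$, $v\in C^\omega(\T,\R)$ and
$E_0\in\Sigma_{v,\alpha}$. Suppose that
\[
L(E_0)>0,\qquad\omega(E_0)\le1,\qquad
N_{v,\alpha}(E_0)\equiv k\alpha\pmod\Z\ \text{ for some }k\in\Z.
\]
Then $E_0$ is an endpoint of an open spectral gap. In particular, if $v$ is of
Type I, this holds for every spectral energy with positive Lyapunov exponent that
satisfies the gap-labelling condition.
\end{theorem}

The last sentence follows from the rest by \eqref{eq:typeI}. The bound on $\omega$
cannot be dropped \cite{LWWZ}, although Cantor spectrum holds without it
\cite{GJY3}.

The proof in \cite{LXZ} truncates $v$ and passes to the dual long-range operators.
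It extracts their two-dimensional center \cite{GJYZ,GJ}, builds a symplectic frame
that preserves monotonicity, applies almost reducibility, and controls every
estimate as the truncation is removed. None of these steps appears below. Our
proof of Theorem~\ref{thm:main} relies only on the textbook facts listed in
Section~\ref{sec:pre} and on elementary complex analysis. It does not estimate the
length of the gap.

\subsection{Methodology: interpolation and local rotations}

We stay at the energy $E_0$ and at scales below one large continued fraction
denominator $q$ of $\alpha$. At these scales all irrational frequencies behave
alike.

\begin{itemize}[leftmargin=0.8cm]
\item \textbf{Three-point inequality.} Since $\omega\le1$, the $m$-step transfer
matrix behaves like a trigonometric polynomial of degree about $m$, so it cannot
be small at $2.4\,m$ well-spread points. A phase with a slowly growing solution
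supplies $0.8\,m$ such points. So there is no room for three independent phases of
this kind (Proposition~\ref{prop:three}).
\item \textbf{Critical arcs.} Hyperbolicity can therefore fail only when the orbit
visits one or two short arcs. There it is governed by one smooth function $g$, the
angle between the unstable and stable directions. The same inequality shows that
$g$ has at most two approximate zeros, counting multiplicity
(Proposition~\ref{prop:arcs}).
\item \textbf{Local rotations.} Rotating the cocycle near these zeros makes it
uniformly hyperbolic, with a label that we can bound
(Proposition~\ref{prop:label}). Two separate crossings would contradict
$N_{v,\alpha}(E_0)\equiv k\alpha$. In the remaining case the rotation has one sign
and leaves the rotation number unchanged. This forces the IDS to be constant on
one side of $E_0$.
\end{itemize}

Several ingredients have antecedents. Interpolation along orbit segments, with the
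accompanying estimates of sine products, is Jitomirskaya's method \cite{J,AJ}. Han
and Schlag \cite{HS} showed that the acceleration counts zeros of determinants,
and Proposition~\ref{prop:three} is a one-sided version of that count. The zeros
of $g$ are the critical points of Young \cite{Y} and Wang--Zhang \cite{WZ}. Ge,
Wang and Xu \cite{GWX} used them to open all gaps for cosine-type potentials at
large coupling and Diophantine frequency. Their relation to the acceleration was
suggested in \cite{Av} and is developed in \cite{LWX}. Han, Schlag and Yang
\cite{HSY}, following Goldstein and Schlag \cite{GS}, proved Cantor spectrum
without duality at Diophantine frequencies. Their argument also uses a pigeonhole
choice of scale, a Jensen count of zeros, and quadratic flatness at an extremum.
Finally, modifying a cocycle to make it uniformly hyperbolic is in the spirit of
Avila, Bochi and Damanik \cite{ABD}.

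\subsection{Organization of the paper}
Section~\ref{sec:pre} collects standard material. Sections~\ref{sec:three},
\ref{sec:arcs} and~\ref{sec:label} each prove one of the three propositions above.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and
Theorem~\ref{thm:amo} in Section~\ref{sec:amo}.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and
$\nt{\cdot}$ for the distance to $\Z$.

\subsection{Cocycles and Lyapunov exponents}

For continuous $B:\T\to\mathrm{SL}(2,\C)$ and $n\ge0$, put
\[
B_n(x)=B(x+(n-1)\alpha)\cdots B(x),\qquad B_{-n}(x)=B_n(x-n\alpha)^{-1}.
\]
Recall that a matrix in $\mathrm{SL}(2,\C)$ has the same norm as its inverse. The
Lyapunov exponent is $L(B)=\inf_{n\ge1}\frac1n\int_\T\log\|B_n\|$. Unique
ergodicity \cite{F} gives the second of the inequalities
\begin{equation}\label{eq:furman}
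nL(B)\le\max_{x\in\T}\log\|B_n(x)\|\le nL(B)+o(n).
\end{equation}
The Schr\"odinger cocycle is
\[
S_E(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&E-v(x)\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $L_y(E)=L(S_E(\cdot+iy))$.

\subsection{Uniform hyperbolicity}

A continuous $\mathrm{SL}(2,\R)$ cocycle $B$ over a circle rotation is
\emph{uniformly hyperbolic} if it has two continuous, transverse, invariant line
fields, the stable one contracted exponentially in forward time and the unstable
one in backward time. This is an open condition, and the line fields depend
continuously on $B$. It holds if and only if no sequence $(B_n(x)w)_{n\in\Z}$ with
$w\neq0$ is bounded. See \cite{SS} and \cite[Chapter~3]{DF}.

We will repeatedly use the following maximum principle.

\begin{lemma}\label{lem:chain}
Let $\psi:\Z\to\R^2\setminus\{0\}$ be bounded on an interval $K\subset\Z$, and let
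$\gamma,b>0$. Suppose that for each $n\in K$ there is $n'$ with $0<|n'-n|\le b$ and
\begin{equation}\label{eq:jump}
|\psi(n')|\ge e^{\gamma|n'-n|}|\psi(n)|.
\end{equation}
Then for each $n\in K$, \eqref{eq:jump} also holds for some $n'\notin K$ within
distance $b$ of $K$. In particular, $K\ne\Z$.
\end{lemma}

\begin{proof}
Iterate $n\mapsto n'$. Each jump multiplies $|\psi|$ by at least $e^\gamma$, so we
eventually leave $K$. Multiply the inequalities along the way.
\end{proof}

\subsection{Projective action and the fibred rotation number}

We measure angles in units of $\pi$. Thus $w_\theta=(\cos\pi\theta,\sin\pi\theta)^\top$,
the projective line is $\R/\Z$, and $\Rot_t$ is the rotation with
$\Rot_tw_\theta=w_{\theta+t}$. Note that $\Rot_t=\pm I$ for $t\in\Z$.

Let $F_E(x,\cdot):\R\to\R$ be the lift of the projective action of $S_E(x)$ given
by $\theta\mapsto\theta+\frac12$, followed by the lift of the shear that fixes
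$\Z$. It is increasing in $\theta$ and nonincreasing in $E$, and
$F_E(x,\theta+1)=F_E(x,\theta)+1$.

For continuous $t:\R\to\R$, the cocycle $S_E\Rot_t$ has the lift
$G(x,\theta)=F_E(x,\theta+t(x))$. Write $G_n$ for its iterates over
$x\mapsto x+\alpha$. If $t$ is $1$-periodic, the fibred rotation number
$\rho(E,t)=\lim G_n(x,\theta)/n$ exists and is independent of $(x,\theta)$
\cite{H,JM}. It is nonincreasing in $E$ and nondecreasing in $t$, and
\begin{equation}\label{eq:ids}
\rho(E,0)=1-N_{v,\alpha}(E);
\end{equation}
see \cite{JM,AS,DF}. Since
$F_E(x,\theta)+\lfloor t(x)\rfloor\le G(x,\theta)\le F_E(x,\theta)+\lceil t(x)\rceil$,
induction and the ergodic theorem give
\begin{equation}\label{eq:compare}
\int_\T\lfloor t\rfloor\,dx\le\rho(E,t)-\rho(E,0)\le\int_\T\lceil t\rceil\,dx.
\end{equation}

If we only know that $t(x+1)-t(x)\in\Z$, we regard $S_E\Rot_t$ as a cocycle over
$\R/2\Z$. It is $1$-periodic up to sign, so its stable and unstable directions,
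when they exist, are $1$-periodic.

\begin{lemma}\label{lem:degree}
Suppose that $t(x+1)-t(x)\in\Z$ and that $S_E\Rot_t$ is uniformly hyperbolic. Let
$D$ be the degree of its stable direction. Then $t$ is $1$-periodic,
$\rho(E,t)\equiv D\alpha\pmod\Z$, and $\rho(\cdot,t)$ is constant near $E$.
\end{lemma}

\begin{proof}
Let $\sigma=t(x+1)-t(x)$. Lift the stable direction to a continuous
$\tilde s:\R\to\R$, so that $\tilde s(x+1)=\tilde s(x)+D$. By invariance,
$G(x,\tilde s(x))=\tilde s(x+\alpha)+l$ for a constant $l\in\Z$. Replacing $x$ by
$x+1$ adds $D+\sigma$ to the left side and $D$ to the right, so $\sigma=0$.
Iterating gives $\rho(E,t)=D\alpha+l$. The integers $D$ and $l$ depend
continuously on $E$.
\end{proof}

\section{All-frequency three-point inequality}\label{sec:three}

In Sections~\ref{sec:three}--\ref{sec:proof} we assume the hypotheses of
Theorem~\ref{thm:main} and write $A=S_{E_0}$ and $L=L(E_0)$. Since
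$\omega(E_0)\le1$, we can fix $h>0$ such that $v$ is holomorphic near the strip
$|\Im z|\le h$ and
\begin{equation}\label{eq:acc}
L_{\pm h}(E_0)\le L+2.2\,\pi h.
\end{equation}
This is the only use of the acceleration. Let $q$ be a large continued fraction
denominator of $\alpha$. Then
\begin{equation}\label{eq:sep}
\nt{j\alpha}>\frac1{2q}\qquad\text{for }0<|j|<q.
\end{equation}
Constants $C,C_0,C_1$ depend only on $v,\alpha,E_0,h$. The symbol $o(\cdot)$
refers to $q\to\infty$ and is uniform in all other variables.

For an integer $m\ge1$, define
\[
\delta_m(x)=\min_{|w|=1}\ \max_{m/10\le|n|\le m}e^{-L|n|}|A_n(x)w|,
\qquad
d_m(x,x')=\min_{|j|\le m}\nt{x-x'-j\alpha}.
\]
Thus $\delta_m(x)$ is small when some solution fails to grow at the full rate in
both time directions. Let $\kappa=o(q)$ be the integer given by
Lemma~\ref{lem:kappa} below.

\begin{proposition}\label{prop:three}
Let $m\in10\N$ with $C_0\kappa\le m\le q$. If $x_1,x_2,x_3\in\T$ satisfy
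$d_m(x_i,x_{i'})>0$ for $i\ne i'$, then
\[
\sum_{i=1}^3\frac{\delta_m(x_i)}{\prod_{i'\ne i}d_m(x_i,x_{i'})}\ge e^{-9\kappa}.
\]
\end{proposition}

\subsection{The error scale}

Put $p(z)=|2\sin\pi z|$, so that $p(x)\ge4\nt{x}$ for real $x$.

\begin{lemma}\label{lem:kappa}
There is $\kappa=\kappa(q)\in10\N$ with $\log(4q)\le\kappa=o(q)$ such that
\begin{equation}\label{eq:upper}
\|A_n(z)\|\le e^{|n|(L+2.2\pi|\Im z|)+\kappa}\qquad(|n|\le q,\ |\Im z|\le h),
\end{equation}
and such that, for every $x\in\T$ and every set $J$ of at most $q$ consecutive
integers,
\begin{equation}\label{eq:sine}
\prod_{j\in J}p(x+j\alpha)\le e^{\kappa},\qquad
\prod_{j\in J}p(x+j\alpha\pm ih)\ge e^{\pi h|J|-\kappa},\qquad
\prod_{j\in J\setminus\{j_0\}}p(x+j\alpha)\ge e^{-\kappa}.
\end{equation}
Here $j_0$ minimizes $\nt{x+j\alpha}$ over $J$.
\end{lemma}

\begin{proof}
It suffices to prove each bound with $o(q)$ in place of $\kappa$. On the lines
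$\Im z=0,\pm h$, \eqref{eq:upper} follows from \eqref{eq:furman} and
\eqref{eq:acc}. The three-lines theorem gives it in between.

By unique ergodicity, a continuous $\varphi$ satisfies
$\sum_{j\in J}\varphi(x+j\alpha)=|J|\int\varphi+o(q)$. Since
$\int_\T\log p(x+iy)\,dx=\pi|y|$, this gives the second bound in \eqref{eq:sine}.
For the other two, take $\varphi_\varepsilon=\log\max\{p,\varepsilon\}$. Then
$0\le\int\varphi_\varepsilon\to0$ as $\varepsilon\to0$, which gives the first
bound.

For the third, order the points $x+j\alpha$, $j\in J\setminus\{j_0\}$, by their
distance to $0$. By \eqref{eq:sep}, the $i$-th one is at distance at least
$i/(4q)$, so $p\ge i/q$ there. Hence
\[
\sum_{j\in J\setminus\{j_0\}}(\varphi_\varepsilon-\log p)(x+j\alpha)
\le\sum_{1\le i\le\varepsilon q}\log\frac{\varepsilon q}{i}\le\varepsilon q.
\]
The logarithm of the third product is therefore at least $-\varepsilon q-o(q)$,
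for every $\varepsilon>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

\noindent\textbf{Step I: Each phase gives many small values.}
For $B,B'\in\mathrm{SL}(2,\R)$ and a unit vector $w$, we have
\[
\|B'B^{-1}\|\le|B'w|\,\|B\|+\|B'\|\,|Bw|.
\]
Indeed, for a unit vector $\xi$, write $B^{-1}\xi=aw+bw^\perp$. Then
$|a|\le\|B\|$ and $|b|=|\det(Bw,\xi)|\le|Bw|$. Apply this to
$A_m(x-j\alpha)=A_{m-j}(x)A_{-j}(x)^{-1}$, with $w$ the minimizer in
$\delta_m(x)$. By \eqref{eq:upper},
\begin{equation}\label{eq:small}
\|A_m(x-j\alpha)\|\le2e^{mL+\kappa}\delta_m(x),\qquad m/10<j\le9m/10.
\end{equation}

\smallskip
\noindent\textbf{Step II: Interpolation.}
Let $Y$ be the set of points $x_i-j\alpha$ with $i=1,2,3$ and $m/10<j\le9m/10$.
These are $2.4\,m$ distinct points of $\T$. This number is even, so
$\Pi(z)=\prod_{y\in Y}2\sin\pi(z-y)$ is $1$-periodic. For $x\in\T\setminus Y$,
apply the residue theorem to $A_m(z)\,\pi\cot\pi(z-x)/\Pi(z)$ on one period of the
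strip $|\Im z|\le h$. This gives
\[
\|A_m(x)\|\le\sum_{y\in Y}\|A_m(y)\|\prod_{y'\ne y}\frac{p(x-y')}{p(y-y')}
+\coth(\pi h)\,|\Pi(x)|\max_{|\Im z|=h}\frac{\|A_m(z)\|}{|\Pi(z)|}.
\]
By Lemma~\ref{lem:kappa}, the last term is at most
\[
Ce^{3\kappa}\cdot e^{m(L+2.2\pi h)+\kappa}\cdot e^{-2.4\pi hm+3\kappa}
\le\tfrac12e^{mL}
\]
if $C_0$ is large. The set $Y\setminus\{y\}$ is a union of at most four orbit
segments, so $\prod_{y'\ne y}p(x-y')\le e^{4\kappa}$. For $y=x_i-j\alpha$, apply
the third bound of \eqref{eq:sine} to each of the three segments of $Y$. In the
segment of $x_i$ the omitted point is $y$ itself. In the segment of $x_{i'}$ the
omitted factor is at least $d_m(x_i,x_{i'})$. Thus
\[
\prod_{y'\ne y}p(y-y')\ge e^{-3\kappa}\prod_{i'\ne i}d_m(x_i,x_{i'}).
\]
Now use \eqref{eq:small} and take the supremum over $x$. Since
$\sup_x\|A_m(x)\|\ge e^{mL}$ by \eqref{eq:furman}, we obtain
\[
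\frac12\le1.6\,m\,e^{8\kappa}
\sum_{i=1}^3\frac{\delta_m(x_i)}{\prod_{i'\ne i}d_m(x_i,x_{i'})}.
\]
As $4m\le e^\kappa$, the proposition follows.\qed

\section{Critical arcs and the angle function}\label{sec:arcs}

Set
\[
\tau=\lfloor(q/\kappa)^{1/6}\rfloor\to\infty,\qquad\ell=\tau\kappa.
\]
Call $x$ \emph{singular} if $\delta_\ell(x)<e^{-14\kappa}$, and \emph{regular}
otherwise. Put $L'=L-140/\tau$, so that $L'\ge L/2$ for large $q$. If $x$ is
regular, then for every unit vector $w$ there is $n$ with
\begin{equation}\label{eq:regular}
\ell/10\le|n|\le\ell,\qquad|A_n(x)w|\ge e^{L|n|-14\kappa}\ge e^{L'|n|}.
\end{equation}

\begin{proposition}\label{prop:arcs}
For large $q$ there are integers $W,R$ with $\ell\le W\le2R/\tau$ and
$T:=\tau R<q$, and a union $\I\subset\T$ of one or two disjoint closed arcs, with
the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=3pt]
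\item If $x$ is singular, then $x+j\alpha\in\operatorname{int}\I$ for some
$|j|\le W$.
\item $\nt{x-x'-j\alpha}\ge q^{-2}$ for all $x,x'\in\I$ and $0<|j|\le T$.
\item $\|A_{\pm R}(x)\|\ge e^{LR-o(R)}$ for $x\in\I$.
\end{enumerate}
For $x\in\I$, let $s(x)$ and $u(x)$ be the directions most contracted by $A_R(x)$
and $A_{-R}(x)$ respectively, lifted continuously to $\R$ on each arc. Put
\[
g=u-s,\qquad r=e^{-LR/40}.
\]
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=3pt,start=4]
\item $|g'|+|g''|\le e^{o(R)}$ on $\I$, and $\nt{g}\ge e^{-o(R)}$ at the endpoints
of $\I$.
\item For distinct $x_1,x_2,x_3\in\I$,
\[
\sum_{i=1}^3\frac{\nt{g(x_i)}+r^6}{\prod_{i'\ne i}\nt{x_i-x_{i'}}}\ge e^{-o(R)}.
\]
\end{enumerate}
\end{proposition}

Note that $\log q$, $\kappa$, $\ell$ and $W$ are all $o(R)$, and that
$e^{o(R)}=r^{-o(1)}$.

\begin{proof}
\textbf{Step I: The arcs.}
Suppose three singular points had mutual $d_\ell$-distances at least $q^{-2}$.
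Then Proposition~\ref{prop:three} with $m=\ell$ would give
$e^{-9\kappa}\le3q^4e^{-14\kappa}$, which is false. So there are $a_1,a_2\in\T$,
possibly equal, such that every singular $x$ has $d_\ell(x,a_i)<q^{-2}$ for some
$i$. We choose the scale according to whether $a_1$ and $a_2$ resonate.
\begin{itemize}[leftmargin=0.8cm]
\item If $d_{\tau^2\ell}(a_1,a_2)\ge3q^{-2}$, let $\I$ consist of the arcs of
radius $q^{-2}$ about $a_1$ and $a_2$, and take $W=\ell$, $R=\tau\ell$.
\item Otherwise, let $\I$ be the arc of radius $4q^{-2}$ about $a_1$, and take
$W=2\tau^2\ell$, $R=\tau^3\ell$.
\end{itemize}
In both cases (H1) holds and $T\le\tau^5\kappa<q$. For points of the same arc,
(H2) follows from \eqref{eq:sep}. For points of different arcs, it follows from
the assumption of the first case.

\smallskip
\noindent\textbf{Step II: Growth at the full rate.}
Let $x\in\I$. By (H1) and (H2), $x+n\alpha$ is regular for $W<|n|\le2R$. Choose a
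unit vector $w$ with $|A_{2R}(x)w|\le1$, and put $\psi(n)=A_n(x)w$. By
\eqref{eq:regular}, Lemma~\ref{lem:chain} applies with $K=(W,2R]$, $\gamma=L'$ and
$b=\ell$. Starting from $n=R$, we reach a site $n'$ within distance $W$ of $0$ or
of $2R$. There $|\psi(n')|\le e^{CW}$, so
\[
|\psi(R)|\le e^{CW-L'(R-W)}=e^{-LR+o(R)}.
\]
Since $\|A_R(x)\|=\|A_R(x)^{-1}\|$, this proves (H3) for $A_R$. The proof for
$A_{-R}$ is symmetric.

In particular, $A_R(x)w_{s(x)}$ and $A_{-R}(x)w_{u(x)}$ have norm at most
$e^{-LR+o(R)}$. Going back $R-n$ steps with \eqref{eq:upper}, we find that
$A_n(x)w_{s(x)}$ and $A_{-n}(x)w_{u(x)}$ have norm at most $e^{-Ln+o(R)}$ for
$0\le n\le R$. Decomposing $w_{s(x)}$ along $w_{u(x)}$ and its normal, we get
\begin{equation}\label{eq:ws}
|A_n(x)w_{s(x)}|\le e^{-Ln+o(R)},\qquad
|A_{-n}(x)w_{s(x)}|\le e^{-Ln+o(R)}+\pi\nt{g(x)}\,e^{Ln+\kappa}.
\end{equation}

\smallskip
\noindent\textbf{Step III: Proof of (H4).}
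For $B\in\mathrm{SL}(2,\R)$, we have
$|Bw_\theta|^2=\mathrm{const}+\Re(\zeta e^{-2\pi i\theta})$, where
\[
\zeta=\tfrac12\bigl(|Be_1|^2-|Be_2|^2\bigr)+i\langle Be_1,Be_2\rangle,
\qquad|\zeta|=\tfrac12\bigl(\|B\|^2-\|B\|^{-2}\bigr).
\]
So the most contracted direction is $\frac1{2\pi}\arg(-\zeta)$. Take
$B=A_{\pm R}(x)$. As a quadratic polynomial in the entries of $B$, the function
$\zeta$ extends holomorphically in $x$. By \eqref{eq:upper}, it is at most
$e^{2LR+o(R)}$ on $|\Im z|\le1/q$. Cauchy's estimate gives the same bound for
$\zeta'$ and $\zeta''$ on $\T$. On $\I$ we have $|\zeta|\ge e^{2LR-o(R)}$ by (H3).
Hence $\zeta'/\zeta$ and $\zeta''/\zeta$ are at most $e^{o(R)}$ there, which
bounds $g'$ and $g''$.

Now let $x$ be an endpoint of $\I$. By (H1) and (H2), $x+n\alpha$ is regular for
all $|n|\le R$. Apply Lemma~\ref{lem:chain} to $\psi(n)=A_n(x)w_{s(x)}$ with
$K=[-R,R]$, starting from $n=0$. It gives
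$\max\{|\psi(R)|,|\psi(-R)|\}\ge e^{LR-o(R)}$. By \eqref{eq:ws}, this forces
$\nt{g(x)}\ge e^{-o(R)}$.

\smallskip
\noindent\textbf{Step IV: Proof of (H5).}
For $n\ge R/10$ we have $e^{-2Ln}\le r^8$. So \eqref{eq:ws} gives
\[
\delta_R(x)\le e^{o(R)}\bigl(\nt{g(x)}+r^6\bigr),\qquad x\in\I.
\]
By (H2), $d_R(x,x')\ge q^{-2}\nt{x-x'}$ for $x,x'\in\I$. Now apply
Proposition~\ref{prop:three} with $m=R$.
\end{proof}

\section{Gap labelling for rotated cocycles}\label{sec:label}

Call a continuous function $t:\R\to\R$ \emph{admissible} if $t(x+1)-t(x)\in\Z$, if
$t$ is integer-valued off $\I$, and if
\[
\nt{g+t}\ge r^6\quad\text{on }\I.
\]

\begin{proposition}\label{prop:label}
For large $q$, the following holds for every admissible $t$. The cocycle
$\tA=A\,\Rot_t$ is uniformly hyperbolic, $t$ is $1$-periodic, and
\[
\rho(E_0,t)-\rho(E_0,0)\equiv j\alpha\pmod\Z\qquad\text{for some }|j|\le T.
\]
\end{proposition}

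\begin{proof}
\textbf{Step I: Uniform hyperbolicity.}
We claim that for every $x$ and every unit vector $w$ there is $n$ with
\begin{equation}\label{eq:growth}
0<|n|\le2R,\qquad|\tA_n(x)w|\ge e^{L|n|/2}.
\end{equation}
Note that $\tA=\pm A$ off $\I$. If $x+j\alpha\notin\I$ for all $|j|\le W$, then
$x$ is regular by (H1), and $\tA_n(x)=\pm A_n(x)$ for $|n|\le\ell$. So
\eqref{eq:growth} follows from \eqref{eq:regular}.

If $x\in\I$, then (H2) gives $\tA_R(x)=\pm A_R(x)\Rot_{t(x)}$ and
$\tA_{-R}(x)=\pm A_{-R}(x)$. Hence
\[
|\tA_R(x)w_\theta|\ge\|A_R(x)\|\,\nt{\theta+t(x)-s(x)},\qquad
|\tA_{-R}(x)w_\theta|\ge\|A_{-R}(x)\|\,\nt{\theta-u(x)}.
\]
The two distances add up to at least $\nt{g(x)+t(x)}\ge r^6$. By (H3), one of the
two vectors has norm at least $e^{0.85LR-o(R)}$. If $x+j\alpha\in\I$ for some
$|j|\le W$, we apply this at $x+j\alpha$ and lose only a factor
$e^{CW}=e^{o(R)}$. This gives \eqref{eq:growth} with $n=j\pm R$.

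By \eqref{eq:growth} and Lemma~\ref{lem:chain}, no nonzero orbit is bounded. So
$\tA$ is uniformly hyperbolic. By Lemma~\ref{lem:degree}, $t$ is $1$-periodic and
$\rho(E_0,t)\equiv D\alpha$, where $D$ is the degree of the stable direction. By
\eqref{eq:ids}, $\rho(E_0,0)\equiv-k\alpha$. Since $T/R\to\infty$, it remains to
show that $|D|\le CR$.

\smallskip
\noindent\textbf{Step II: The degree.}
Lift the stable and unstable directions of $\tA$ to continuous functions
$\tilde s,\tilde u:\R\to\R$ with $0<\tilde u-\tilde s<1$. The sequence
$\psi(n)=\tA_n(x)w_{\tilde s(x)}$ is bounded on $K=[0,\infty)$. By
\eqref{eq:growth} and Lemma~\ref{lem:chain}, for $n\ge0$,
\[
|\psi(n)|\le e^{-Ln/2}\max_{-2R\le n'<0}|\psi(n')|\le e^{CR-Ln/2}.
\]
The same argument applies to $\tilde u$ in backward time. So for $P=C_1R$, with
$C_1$ a large integer,
\begin{equation}\label{eq:contract}
|\tA_P(x)w_{\tilde s(x)}|\le\tfrac12,\qquad
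|\tA_{-P}(x)w_{\tilde u(x)}|\le\tfrac12\qquad\text{for all }x.
\end{equation}

Let $\Omega=\bigcup_{j=0}^{P-1}(\I-j\alpha)$. Off $\Omega$ we have
$\tA_P=\pm A_P$. On $\Omega$ we have $\tA_{-P}=\pm A_{-P}$, by (H2) and
$2P\le T$. The set $\Omega$ and its complement consist of at most $4P$ arcs in
total. We count the turns of $\tilde s$ on these arcs by means of
\[
f_\pm(x)=|A_{\pm P}(x)e_1|^2-|A_{\pm P}(x)e_2|^2.
\]
These functions extend holomorphically to $|\Im z|\le h$, where they are bounded
by $e^{CP}$.

Let $x\notin\Omega$. By \eqref{eq:contract} and $\det A_P=1$, we have
$f_+(x)\le-1$ if $\tilde s(x)\in\Z$, and $f_+(x)\ge1$ if
$\tilde s(x)\in\Z+\frac12$. So across an arc of $\T\setminus\Omega$ containing
$\nu$ zeros of $f_+$, the lift $\tilde s$ changes by at most $1+\nu/2$.

If $|f_+(x_0)|\ge1$ for some real $x_0$, then $f_+$ has at most $CP$ zeros on
$\T$. This is Jensen's formula, after mapping the strip conformally onto the unit
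disc with $x_0\mapsto0$. If there is no such $x_0$, then $\tilde s$ avoids
$\frac12\Z$ off $\Omega$. In either case, the increments of $\tilde s$ over the
arcs of $\T\setminus\Omega$ have absolute values adding up to at most $CP$.

On the arcs of $\Omega$ the same reasoning applies to $\tilde u$ and $f_-$. On
each arc, the increments of $\tilde u$ and $\tilde s$ differ by less than $1$.
Summing over all arcs gives $|D|\le CP\le CR$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $q$ large, and let
\[
Z=\{x\in\I:\nt{g(x)}\le r^6\}.
\]
We first describe how to rotate the cocycle near $Z$, and then show that a
rotation of constant sign is enough.

\subsection{Step I. Local rotations}

Let $B=[b,b']$ be an arc of radius at most $r$ centered at a point of $Z$. By
(H4), $B\subset\I$, and after subtracting an integer from $g$ we have
$|g|<\frac14$ on $B$. Suppose that $b,b'\notin Z$. We call $B$ \emph{crossing} if
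$g(b)$ and $g(b')$ have opposite signs. Define $t_B$ on $B$ as follows.
\begin{itemize}[leftmargin=0.8cm]
\item If $g(b),g(b')>0$, let $t_B=\max\{r^6-g,0\}$.
\item If $g(b),g(b')<0$, let $t_B=\min\{-r^6-g,0\}$.
\item If $B$ is crossing, let $g+t_B$ be affine, equal to $g(b)$ at $b$ and to
$g(b')+\operatorname{sgn}g(b)$ at $b'$.
\end{itemize}
In all cases $t_B(b)=0$, $|t_B|<2$ and $\nt{g+t_B}\ge r^6$ on $B$. If $B$ is
crossing, then $t_B(b')=\pm1$. If not, then $t_B(b')=0$, $|t_B|<1$, and $t_B$ does
not change sign.

Suppose $Z$ is contained in the interiors of one or two disjoint arcs of this
kind. Then we obtain an admissible $t$ by letting $t$ equal $t_B$ plus an integer
on each lift of each arc $B$, and keeping it constant in between. By
Proposition~\ref{prop:label}, $t$ is periodic. So the values $t_B(b')$ sum to
zero.

\subsection{Step II. The set $Z$ has diameter less than $r$}

Suppose that $z_1,z_2\in Z$ and $\nt{z_1-z_2}\ge r$. Let $B_i$ be the arc of
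radius $r^2$ about $z_i$. If a point $z_3\in Z$ lay outside the interiors of $B_1$
and $B_2$, the sum in (H5) for $z_1,z_2,z_3$ would be at most $6r^2$, which is
impossible. So Step I applies to $B_1$ and $B_2$.

Both arcs are crossing. Suppose, say, that $B_1$ is not. At its endpoints $g$ has
the same sign and $|g|>r^6\ge|g(z_1)|$, so $g$ has a critical point in $B_1$. By
(H4), it follows that $|g|\le r^{4-o(1)}$ on $B_1$. The points $z_1$, $z_1+r^2$,
$z_2$ have one mutual distance equal to $r^2$, and the other two are at least
$r/2$. So their sum in (H5) is at most $r^{1-o(1)}$, which is impossible.

The function $t$ from Step I can therefore be normalized to equal $0$ on one
component of $\T\setminus(B_1\cup B_2)$ and $\pm1$ on the other, with $|t|\le3$
everywhere. By \eqref{eq:compare},
\[
\rho(E_0,t)-\rho(E_0,0)\equiv\pm(z_1-z_2)+O(r^2)\pmod\Z.
\]
Proposition~\ref{prop:label} now gives $\nt{z_1-z_2-j\alpha}\le Cr^2$ for some
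$|j|\le T$. Since $Cr^2<q^{-2}$, (H2) forces $j=0$. This contradicts
$\nt{z_1-z_2}\ge r$.

\subsection{Step III. Opening the gap}

If $Z$ is empty, take $t=0$, which is admissible. Otherwise, by Step II, $Z$ lies
in the interior of the arc $B$ of radius $r$ about any of its points. By the last
sentence of Step I, $B$ is not crossing. We take $t=t_B$ on $B$ and $t=0$
elsewhere. In either case $t$ is admissible and does not change sign, and
\eqref{eq:compare} gives
\[
|\rho(E_0,t)-\rho(E_0,0)|\le2r<\frac1{2q}.
\]
By Proposition~\ref{prop:label}, this difference is congruent to $j\alpha$ with
$|j|<q$. By \eqref{eq:sep}, $j=0$. So the difference is an integer, and hence
\[
\rho(E_0,t)=\rho(E_0,0).
\]

Suppose that $t\ge0$. Since $S_{E_0}\Rot_t$ is uniformly hyperbolic,
Lemma~\ref{lem:degree} gives $\eta>0$ such that $\rho(E,t)=\rho(E_0,t)$ for
$|E-E_0|<\eta$. For $E\in(E_0-\eta,E_0)$, monotonicity in $E$ and in $t$ yields
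\[
\rho(E_0,0)\le\rho(E,0)\le\rho(E,t)=\rho(E_0,t)=\rho(E_0,0).
\]
By \eqref{eq:ids}, the IDS is constant on $(E_0-\eta,E_0)$, so this interval is
disjoint from $\Sigma_{v,\alpha}$. If $t\le0$, the reversed inequalities give the
same conclusion for $(E_0,E_0+\eta)$. As $E_0\in\Sigma_{v,\alpha}$, it is an
endpoint of an open gap.\qed

\begin{remark}
Three approximate zeros of $g$ are excluded because $3\cdot0.8>2\cdot1.1$ in the
interpolation. This margin disappears at acceleration two, where gaps can indeed
collapse \cite{LWWZ}.
\end{remark}

\section{Proof of Theorem~\ref{thm:amo}}\label{sec:amo}

Let $v_\delta=2\lambda\cos2\pi x+\delta f$, and fix $h>0$ such that $f$ is
holomorphic near $|\Im z|\le h$. For $\delta=0$ and $E$ in the spectrum,
$L_y(E)=\log\lambda+2\pi|y|$ \cite[Appendix~A]{Av}. The set
$\Sigma_{v_\delta,\alpha}$ lies within $|\delta|\max_\T|f|$ of
$\Sigma_{v_0,\alpha}$. At an irrational frequency, the Lyapunov exponent is a
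continuous function of the analytic cocycle \cite{BJ,AJS}. By compactness, for
small $|\delta|$ every $E\in\Sigma_{v_\delta,\alpha}$ satisfies
\[
L_0(E)>0,\qquad L_h(E)-L_0(E)<4\pi h.
\]
By convexity $\omega(E)<2$, and so $\omega(E)\le1$ because it is an integer.

Given $k\ne0$, continuity of the IDS provides $E_0\in\Sigma_{v_\delta,\alpha}$
with $N_{v_\delta,\alpha}(E_0)\equiv k\alpha\pmod\Z$. By Theorem~\ref{thm:main},
$E_0$ bounds an open gap. By continuity again, its label is $k$.\qed

\end{document}
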